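\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{nota}[lma]{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\UQ}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\I}{\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\diag}{\mathrm{diag}}
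\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lt}{\mathtt{Lt}}

\title{Restrictions of Rokhlin actions and UHF-absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Rokhlin property of a circle action on a separable unital $C^*$-algebra $A$ passes to the subgroup $\mathbb{Z}_n$. This happens if and only if $A$ has a property, independent of the action, which we call homotopic $n$-divisibility. For $\mathcal{Z}$-absorbing algebras it is equivalent to absorption of $M_{n^\infty}$, with no assumption of simplicity, nuclearity or the UCT. In general it is strictly weaker: there is a Rokhlin action of the circle on a simple AH-algebra which does not absorb $\mathcal{Z}$, all of whose restrictions to finite subgroups have the Rokhlin property.

The same results hold for a finite subgroup $H$ of any compact metrizable group $G$, with $n=|H\cap G_0|$. For algebras that absorb the universal UHF-algebra, we decide the question for every closed subgroup.
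\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the structure theory of $C^*$-dynamical systems rests on noncommutative versions of freeness. The Rokhlin property, studied by Izumi for finite groups in \cite{IzuI} and \cite{IzuII}, and extended to compact groups by Hirshberg and Winter in \cite{HirWin}, is among the most useful of these. It differs from freeness in one basic respect: it need not pass to closed subgroups. Translation on $C(\T)$ has the Rokhlin property, but for $n\geq 2$ its restriction to $\Z_n$ does not, for lack of projections.

Gardella showed in Theorem~3.19 of \cite{GarCircle} that if $\alpha$ is a Rokhlin action of $\T$ on a separable unital $C^*$-algebra $A$ which absorbs $M_{n^\I}$, then $\alpha|_{\Z_n}$ has the Rokhlin property. In Theorem~3.20 there, he used classification to prove the converse for three classes of algebras of real rank zero, and he suggested that it holds more widely. The sufficient condition has since been generalized. Restriction to a subgroup of finite codimension preserves finiteness of the Rokhlin dimension with commuting towers (see \cite{GarDim}), and Gardella and Lupini proved in \cite{GarLup} that for a finite group $H$ acting on an $M_{|H|^\I}$-absorbing algebra, this finiteness implies the Rokhlin property. Less is known about necessity. Apart from $K$-theoretic obstructions (see \cite{HirPhi}), the general results we know of assume approximate innerness: from this assumption, Gardella and Santiago derive UHF-absorption in \cite{GarSan}, and Hirshberg derives absorption of the Jiang-Su algebra $\JS$ in \cite{Hir}. The automorphisms in a circle action are homotopic to the identity, but they need not be approximately inner.

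In this work we find the exact condition. We call $A$ \emph{homotopically $n$-divisible} if it contains approximately central paths of unitaries $v_t$ with $v_t^n=1$ and $v_1=e^{2\pi i/n}v_0$. Let $\alpha$ be a Rokhlin action of a compact group $G$ on $A$, let $H$ be a finite subgroup, and set $n=|H\cap G_0|$, where $G_0$ is the identity component. Our main result shows that \emph{$\alpha|_H$ has the Rokhlin property if and only if $A$ is homotopically $n$-divisible}. There is a similar criterion for all totally disconnected closed subgroups, and for all closed subgroups when $G_0$ is abelian. See Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

This allows us to settle the converse of Gardella's theorem. \emph{It holds for every separable unital $\JS$-absorbing algebra}, because such an algebra is homotopically $n$-divisible precisely when it absorbs $M_{n^\I}$; see Theorem~\ref{thm:Z} and Corollary~\ref{cor:converse}. \emph{It fails in general, even for simple AH-algebras}: in Example~\ref{eg:counter}, a Rokhlin action of $\T$ restricts to a Rokhlin action of every $\Z_n$, although the algebra does not even absorb $\JS$.

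By Corollary~3.21 in \cite{GarCircle}, absorption of the universal UHF-algebra $\UQ$ takes care of all subgroups of $\T$ at once. For a general compact group there is one further obstruction. We show in Theorem~\ref{thm:Q} that if $A$ absorbs $\UQ$ and $H$ is any closed subgroup of $G$, then $\alpha|_H$ has the Rokhlin property if and only if either $A\otimes\OI\cong A\otimes\Ot$, or all homogeneous vector bundles over $H_0\backslash G$ are trivial in rational $K$-theory. For Lie groups, the second alternative means that $H^*(G_0;\Q)\to H^*(H_0;\Q)$ is surjective. When $A$ does not absorb $\UQ$, the group $G_0$ is nonabelian, and $H_0$ is nontrivial, we reduce the problem to $H_0$ but do not obtain an explicit criterion.

\vspace{0.3cm}

The material is arranged in three further sections. Section~2 introduces homotopic divisibility, identifies it for $\JS$-absorbing algebras, and verifies it for certain Villadsen algebras. Section~3 contains the restriction theorem and its consequences. Section~4 treats connected subgroups.

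\subsection{Notation and preliminaries}
Throughout, $A$, $B$ and $C$ are separable unital $C^*$-algebras. Compact groups and compact spaces are metrizable, and actions on $A$, $B$ and $C$ are continuous. We write $\omega_n=e^{2\pi i/n}$, and $\Z_n\subseteq\T$ is the group it generates. We set $M_{1^\I}=\C$. The algebra $A$ sits in $A_\I=\ell^\I(\N,A)/c_0(\N,A)$ as the constant sequences. We write $[x,a]=xa-ax$, also when $x$ is a rectangular matrix and $a$ acts diagonally.

If $X$ is a compact $H$-space, then $C(X,A)$ carries the action $\Lt_h(f)(x)=f(h^{-1}x)$, \emph{which is trivial on $A$}, unless we say otherwise. We attribute properties of this action to the algebra $C(X,A)$.

We will use the following facts about a strongly self-absorbing algebra $\D$. Only $\JS$, $M_{n^\I}$, $\UQ$, $\Ot$, $\OI$ and $\UQ\otimes\OI$ will occur.
\begin{enumerate}
\item[(S1)] $A$ absorbs $\D$, that is, $A\cong A\otimes\D$, if and only if $\D$ embeds unitally in $A_\I\cap A'$ (Theorem~7.2.2 in \cite{RorBook}; see also \cite{TomWin}). For $\D=M_{n^\I}$, a unital copy of $M_n$ suffices, by the usual reindexing argument.
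\item[(S2)] Absorption of $\D$ passes to sequential direct limits (Corollary~3.4 in \cite{TomWin}). A separable $C([0,1])$-algebra absorbs $\D$ if all of its fibers do (Theorem~4.6 in \cite{HRW}).
\item[(S3)] $\JS$ is a direct limit of copies of the dimension drop algebra $Z_{2^\I,3^\I}$, a $C([0,1])$-algebra with fibers $M_{2^\I}$, $M_{6^\I}$ and $M_{3^\I}$ (Theorem~3.4 in \cite{RorWin}). Infinite dimensional UHF-algebras absorb $\JS$.
\end{enumerate}

\section{Homotopic divisibility: rigidity and flexibility}

We start with the property that will govern restrictions.

\begin{df}\label{df:hd}
Let $n\in\N$. We say that $A$ is \emph{homotopically $n$-divisible} if for every finite set $F\subseteq A$ and every $\ep>0$, there is a continuous path $(v_t)_{t\in[0,1]}$ of unitaries in $A$ such that
\begin{enumerate}
\item $v_t^n=1$ for all $t$;
\item $v_1=\omega_nv_0$;
\item $\|[v_t,a]\|<\ep$ for all $t$ and all $a\in F$.
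\end{enumerate}
\end{df}

No bound is imposed on the length of the path. One obtains the same notion by allowing compact sets $F$, or by taking $F$ inside a fixed generating set. The condition is vacuous for $n=1$. In order to deal with noncyclic groups, we reformulate it.

\begin{nota}
For a finite set $\Omega$, a compact set $F\subseteq A$ and $\ep>0$, let $P_\Omega(F,\ep)$ be the set of tuples $p=(p_s)_{s\in\Omega}$ in $A$ such that $\sum_sp_s=1$ and
\[\|p_s-p_s^*\|<\ep,\qquad \|p_rp_s-\delta_{r,s}p_s\|<\ep,\qquad \|[p_s,a]\|<\ep\]
for all $r,s\in\Omega$ and $a\in F$. For $\ep\leq 1$, these conditions force $\|p_s\|\leq 3$. The set $P_\Omega(F,\ep)$ is open in an affine Banach space, so its components are path connected. Permutations of $\Omega$ act on it by $(\gamma p)_s=p_{\gamma^{-1}s}$. We call a group $\Gamma$ of permutations of $\Omega$ \emph{admissible} (for $A$) if $P_\Omega(F,\ep)$ has a $\Gamma$-invariant component for all $F$ and $\ep$.
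\end{nota}

\begin{prop}\label{prop:perm}
For $n\geq 2$, the following are equivalent:
\begin{enumerate}
\item $A$ is homotopically $n$-divisible;
\item some transitive permutation group on $n$ points is admissible;
\item the symmetric group on $n$ points is admissible;
\item $A$ is homotopically $\ell$-divisible for every prime $\ell$ dividing $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that (1) is equivalent to admissibility of the group of cyclic shifts. If $(v_t)$ is as in Definition~\ref{df:hd}, then the spectral projections $p_j(t)=\frac1n\sum_{l=0}^{n-1}\omega_n^{-jl}v_t^l$ are approximately central and satisfy $p_j(1)=p_{j-1}(0)$. Conversely, given a path $p(t)$ in $P_{\Z/n\Z}(F,\delta)$ with $p_j(1)=p_{j-1}(0)$, set $x_t=\sum_j\omega_n^jp_j(t)$. Then $x_1=\omega_nx_0$, and $x_t^*x_t$, $x_tx_t^*$ and $x_t^n$ are uniformly close to $1$ when $\delta$ is small. Apply to the unitary $x_t|x_t|^{-1}$ the function which selects the nearest point of $\Z_n$. This function commutes with multiplication by $\omega_n$, so we obtain a path as in Definition~\ref{df:hd}. In particular, (3) implies (1), and (1) implies (2).

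\vspace{0.2cm}

\textbf{Claim:} if $\Gamma$ and $\Gamma'$ are admissible and transitive on sets $\Omega$ and $\Omega'$, each with at least two points, then the alternating group of $\Omega\times\Omega'$ is admissible.

Fix $F$ and $\ep$, and let $\delta>0$. Choose $p\in P_\Omega(F,\delta)$, together with paths $p^\gamma(t)$ in this set from $p$ to $\gamma p$, for $\gamma\in\Gamma$. Let $F'$ be the compact set consisting of $F$ and all entries of all these paths. Choose $q\in P_{\Omega'}(F',\delta)$ and paths $q^{\gamma'}(t)$ from $q$ to $\gamma'q$ in the same way.

Fix $(s_0,s_0')\in\Omega\times\Omega'$. In the tuple $(p_sq_{s'})_{s,s'}$, replace the entries with $s'=s_0'$ by $p_s^\gamma(t)q_{s_0'}$. The entries still add up to $1$. Since the first factors commute with the second factors up to $\delta$, this is a path in $P_{\Omega\times\Omega'}(F,\ep)$, provided that $\delta$ is small in terms of $F$ and $\ep$. Thus the component of $(p_sq_{s'})$ is invariant under the permutation which is $\gamma$ on $\Omega\times\{s_0'\}$ and the identity elsewhere. Using the entries $p_{s_0}q^{\gamma'}_{s'}(t)$ instead, we see that it is invariant under the permutation which is $\gamma'$ on $\{s_0\}\times\Omega'$ and the identity elsewhere.

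If $\gamma s_0\neq s_0$ and $\gamma's_0'\neq s_0'$, the supports of these two permutations meet in exactly one point. Their commutator is then a $3$-cycle on
\[\{(s_0,s_0'),\ (\gamma s_0,s_0'),\ (s_0,\gamma's_0')\}.\]
By transitivity, any two points of $\Omega\times\Omega'$ are linked by a chain of overlapping triples of this form. These $3$-cycles therefore generate the alternating group, which proves the claim.

\vspace{0.2cm}

By the claim and induction on the number of prime factors, (4) implies (2). Now assume (2), so that the alternating group on $n^2$ points is admissible. If $d$ divides $n$, split these points into $d$ blocks of size $n^2/d\geq 2$. Every permutation of the blocks is induced by an even permutation of the points. Adding up the entries in each block shows that the symmetric group on $d$ points is admissible. This gives (3) and (4).
\end{proof}

\subsection{Rigidity on $\JS$-absorbing algebras}
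A long path of approximately central projections does not directly provide an approximately central equivalence between its endpoints. We get around this by spreading the whole path along the diagonal of a matrix algebra.

\begin{thm}\label{thm:Z}
Let $n\geq 2$. If $A$ is homotopically $n$-divisible, then $A\otimes\JS\cong A\otimes M_{n^\I}$. Moreover, $A$ absorbs $M_{n^\I}$ if and only if it absorbs $\JS$ and is homotopically $n$-divisible.
\end{thm}

\begin{proof}
Let $(v_t)$ be as in Definition~\ref{df:hd} for $F$ and $\ep$. The formula $v(e^{2\pi i(j+t)/n})=\omega_n^jv_t$ defines a continuous map $v\colon\T\to A$ with $v(\omega_n\zeta)=\omega_nv(\zeta)$. For $N\in\N$, set
\[V=\sum_{j=0}^{N-1}v(\omega_N^j)\otimes e_{jj}\in A\otimes M_N.\]
Then $V$ is a unitary, $V^n=1$, and $\|[V,a\otimes1]\|<\ep$ for $a\in F$. With $s=\lfloor N/n\rfloor$, there is a permutation matrix $W\in 1\otimes M_N$ such that
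\[WVW^*=\sum_{j=0}^{N-1}v(\omega_N^s\omega_N^j)\otimes e_{jj}.\]
Since $|\omega_N^s-\omega_n|\leq 2\pi/N$, uniform continuity of $v$ gives $\|WVW^*-\omega_nV\|<\ep$ for all large $N$.

Fix $k\geq 2$ and set $B=A\otimes M_{k^\I}$. Taking $N$ to be a power of $k$, and placing $M_N$ far out in the tensor product $M_{k^\I}$, we obtain unitaries $V,W\in B_\I\cap B'$ with $V^n=1$ and $WVW^*=\omega_nV$. The $n$ spectral projections of $V$ are then mutually equivalent in $B_\I\cap B'$, so this algebra contains $M_n$ unitally. By (S1), $A\otimes M_{k^\I}$ absorbs $M_{n^\I}$.

For $k=2,3,6$, these are the fibers of $A\otimes Z_{2^\I,3^\I}$. By (S2) and (S3), $A\otimes\JS$ absorbs $M_{n^\I}$, and hence $A\otimes\JS\cong A\otimes\JS\otimes M_{n^\I}\cong A\otimes M_{n^\I}$. This proves the first assertion and one direction of the second.

Conversely, if $A$ absorbs $M_{n^\I}$, then it absorbs $\JS$ and contains approximately central unital copies of $M_n$. In $M_n$, the unitary $v_0=\diag(1,\omega_n,\ldots,\omega_n^{n-1})$ is conjugate to $\omega_nv_0$. Connectedness of the unitary group provides the required path.
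\end{proof}

\subsection{Flexibility on Villadsen algebras}
We now show that $\JS$-absorption is not automatic. The algebra is a variant of those of Villadsen \cite{Vil} and Toms \cite{Toms}, and the Chern class argument in the last step is theirs. The new point is Step~2. It uses the familiar device of shifting eigenvalues along a path (compare Section~1 of \cite{Dad}) to exchange two diagonal entries of a connecting map. Each exchange ends at a unitary which commutes \emph{exactly} with the previous stage, so arbitrarily many exchanges can be made without accumulating errors.

\begin{thm}\label{thm:Vil}
Let $G$ be a compact group. There are a simple separable unital AH-algebra $A$ and an action of $G$ on $A$ with the Rokhlin property, such that $A$ is homotopically $n$-divisible for all $n\in\N$ and does not absorb $\JS$.
\end{thm}

The Rokhlin property is recalled in Definition~\ref{df:Rp}.

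\begin{proof}
Fix a bi-invariant metric on $G$. We construct algebras
\[A_k=C(G\times X_k,M_{r_k}),\qquad X_k=\big([-1,1]^6\big)^{m_k},\]
starting from $m_1=r_1=1$. The cubes carry the supremum metric. Given $m_k$ and $r_k$, choose finite sets $D_k\subseteq G$ and $T_k\subseteq X_k$ which meet every open ball of radius $1/k$, with $1\in D_k$. Set $L_k=k\cdot k!\,|D_k|\,|T_k|$, and choose a multiple $N_k$ of $k!$ with $L_k/(N_k+L_k)\leq 2^{-k-2}$. Put $m_{k+1}=N_km_k$ and $r_{k+1}=(N_k+L_k)r_k$. Then
\begin{equation}\label{eq:ratio}
m_k/r_k\geq 3/4\quad\mbox{for all }k.
\end{equation}

Write $y\in X_{k+1}=X_k^{N_k}$ as $(y_1,\ldots,y_{N_k})$. We define maps $\lambda_i\colon G\times X_{k+1}\to G\times X_k$, indexed by a set $I_k$ with $N_k+L_k$ elements. There are $N_k$ \emph{projection indices}, with $\lambda_i(g,y)=(g,y_i)$. For each $(d,x)\in D_k\times T_k$, there are $k\cdot k!$ \emph{indices of type $(d,x)$}, with $\lambda_i(g,y)=(gd,x)$. Define
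\[\iota_k\colon A_k\to A_{k+1},\qquad \iota_k(b)=\sum_{i\in I_k}(b\circ\lambda_i)\otimes e_{ii}.\]
These maps are unital and injective. Let $A=\varinjlim(A_k,\iota_k)$.

\vspace{0.2cm}

\textbf{Step 1: the action, and simplicity.} The connecting maps commute with left translation in the variable $g$, so we obtain an action of $G$ on $A$. The center of each $A_k$ contains a unital equivariant copy of $C(G)$, so the action has the Rokhlin property.

A nonzero element of $A_j$ is nowhere zero on some product of two balls of radius $\rho>0$. Because of the projection indices, the same holds for its image in $A_k$, for all $k\geq j$ and with the same $\rho$. If $1/k<\rho$, then its image in $A_{k+1}$ vanishes nowhere, and hence is full. Thus $A$ is simple.

\vspace{0.2cm}

\textbf{Step 2: homotopic divisibility.} Let $\mathcal{S}_k\subseteq A_k$ consist of $C(G,M_{r_k})$, together with the diagonal matrices each of whose entries is a real constant or one of the $6m_k$ coordinate functions on $X_k$. Then $\mathcal{S}_k$ generates $A_k$, and $\iota_k(\mathcal{S}_k)\subseteq\mathcal{S}_{k+1}$. Fix $k\geq n$. Call a path of unitaries in $A_{k+1}$ \emph{good} if $v_t^n=1$ and $\|[v_t,\iota_k(b)]\|\leq 12/k$ for all $t$ and all $b\in\mathcal{S}_k$. It suffices to find a good path with $v_1=\omega_nv_0$.

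Call a function $c\colon I_k\to\Z_n$ \emph{balanced} if it takes all values equally often on the projection indices, and equally often on the indices of each type. Such functions exist because $n$ divides $k!$. The unitary $v_c=\sum_ic(i)1\otimes e_{ii}$ commutes with $\iota_k(A_k)$. If $c$ is balanced, then so is $\omega_nc$. One can pass from $c$ to $\omega_nc$ by transpositions, each involving two indices of the same type or two projection indices. Concatenations of good paths are good, so we only need to treat one transposition.

A self-adjoint unitary $S$ is joined to $1$ by the unitaries
\begin{equation}\label{eq:sym}
U_t=\tfrac12(1+S)+\tfrac12e^{\pi it}(1-S),\qquad\mbox{which satisfy}\quad\|[U_t,b]\|\leq\|[S,b]\|
\end{equation}
for every $b$. For two indices of the same type, the transposition matrix commutes with $\iota_k(A_k)$, and \eqref{eq:sym} gives a good path $U_tv_cU_t^*$.

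Let $i$ and $j$ be projection indices with $c(i)\neq c(j)$. For each $x\in T_k$, choose $k$ indices of type $(1,x)$ on which $c$ has the value $c(i)$, and $k$ on which it has the value $c(j)$. These two families span orthogonal subspaces $\Hi$ and $\Hi'$ of $\ell^2(I_k)$, each identified with $\ell^2(T_k)\otimes\C^k$. Let $R$ be the self-adjoint unitary which interchanges $\Hi$ and $\Hi'$ through these identifications, and is the identity elsewhere. Then $1\otimes R$ commutes with $\iota_k(A_k)$.

Let $(\psi_z)_{z\in T_k}$ be a partition of unity on $X_k$ subordinate to the open balls of radius $1/k$ around the points of $T_k$. For $x\in X_k$, let $\xi(x)=(\psi_z(x)^{1/2})_{z}$, a unit vector in $\ell^2(T_k)$. Fix $y\in X_{k+1}$, and set
\[x_l=y_i+\tfrac{l}{k+1}(y_j-y_i)\in X_k\qquad\mbox{for }0\leq l\leq k+1.\]
For $1\leq l\leq k$, let $\eta_l\in\Hi$ and $\eta_l'\in\Hi'$ correspond to $\xi(x_l)\otimes\delta_l$. Let $\eta_0$ and $\eta_{k+1}'$ be the basis vectors of $\ell^2(I_k)$ with indices $i$ and $j$. These $2k+2$ vectors are orthonormal, and their span is $R$-invariant. Let $S(y)$ interchange $\eta_l$ and $\eta_{l+1}'$ for $0\leq l\leq k$, and agree with $R$ on the orthogonal complement of the span. Then $S(y)$ is a self-adjoint unitary depending continuously on $y$. It interchanges $\C\eta_0\oplus\Hi$ with $\C\eta_{k+1}'\oplus\Hi'$, and is the identity elsewhere. Regarding $S$ and $R$ as elements of $A_{k+1}$, we get the exact identity
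\begin{equation}\label{eq:swap}
RSv_cSR=v_{c'},
\end{equation}
where $c'$ is obtained from $c$ by transposing $i$ and $j$.

We claim that $\|[S,\iota_k(b)]\|\leq 6/k$ for $b\in\mathcal{S}_k$. For $b\in C(G,M_{r_k})$ the commutator is zero, since the indices involved in $S$ do not translate the variable $g$. For the remaining generators, it suffices to estimate the commutator of $S(y)$ with the diagonal matrix $\Delta=\diag\big(f(\lambda_u(g,y))\big)_{u\in I_k}$, where $f$ is a coordinate function.

On each of the $2k$ copies of $\ell^2(T_k)$, the matrix $\Delta$ acts as $\Delta_0=\diag(f(z))_{z\in T_k}$. If $q_l$ is the projection onto $\C\xi(x_l)$, then $\|(\Delta_0-f(x_l))q_l\|\leq 1/k$. Hence $\Delta_0$ is within $2/k$ of
\[f(x_l)q_l+(1-q_l)\Delta_0(1-q_l).\]
Make this replacement on the $l$-th copy of $\ell^2(T_k)$ in both $\Hi$ and $\Hi'$, for $1\leq l\leq k$. The resulting matrix $\Delta'$ satisfies $\|\Delta-\Delta'\|\leq 2/k$, commutes with $R$, and has each $\eta_l$ and $\eta_l'$ as an eigenvector with eigenvalue $f(x_l)$. Therefore
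\[\|[S(y),\Delta']\|\leq\max_l|f(x_{l+1})-f(x_l)|\leq 2/k,\]
and the claim follows. Conjugating $v_c$ first by the path \eqref{eq:sym} for $S$, and then by the one for $R$, we obtain from \eqref{eq:swap} a good path from $v_c$ to $v_{c'}$.

\vspace{0.2cm}

\textbf{Step 3: failure of $\JS$-absorption.} Let $p\colon S^2\to M_2$ be the Bott projection, with line bundle $\mathcal{L}$. For $(x,x')\in X_1\subseteq\R^3\times\R^3$, set
\[b(x,x')=|x|\,|x'|,\qquad a(x,x')=|x|\,|x'|\,\diag\big(p(x/|x|),p(x'/|x'|)\big),\]
where the norms are Euclidean and $a=0$ wherever $b=0$. We regard these as positive elements of $A_1$ and $M_4(A_1)$. The bundle $\mathcal{L}^{\oplus3}$ over $S^2$ has a trivial summand of rank two. Extending the corresponding isometries radially gives $4[b]\leq 3[a]$ in the Cuntz semigroup of $A_1$.

Suppose that $A$ absorbs $\JS$. Then its Cuntz semigroup is almost unperforated, by Theorem~4.5 in \cite{RorZ}, so $[b]\leq[a]$ there. Hence there are $k$ and $z\in M_{1,4}(A_k)$ with $\|za_kz^*-b_k\|<1$, where $a_k$ and $b_k$ are the images of $a$ and $b$. Write $m=m_k$, and restrict to $\{1\}\times(S^2\times S^2)^m$.

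In the map $A_1\to A_k$, each of the $m$ coordinate projections $X_k\to X_1$ occurs once, and the other $r_k-m$ diagonal entries do not depend on the point of $X_k$. Thus $m$ diagonal entries of the restriction of $b_k$ are equal to $1$. The range of the restriction of $a_k$ is the sum of the external product $\mathcal{L}\times\cdots\times\mathcal{L}$, with $2m$ factors, and a trivial bundle of rank $t\leq 2(r_k-m)$. By \eqref{eq:ratio}, we have $t<m$. The compression of $za_kz^*$ to the $m$ entries above is invertible, so the range of $a_k$ has a trivial summand of rank $m$. A complement has rank $m+t<2m$. However, its Chern class $c_{2m}$ equals that of $\mathcal{L}\times\cdots\times\mathcal{L}$, which generates $H^{4m}((S^2)^{2m};\Z)$. This is a contradiction.
\end{proof}

\section{Restrictions to closed subgroups}

The goal of this section is Theorem~\ref{thm:main}, and the plan is the following. We first replace the given action of $G$ by translation on $C(G,A)$, and show how to assemble the Rokhlin property from a subgroup and a quotient. This reduces the problem to the algebras $C(X,A)$, for a free action of a finite group $\Gamma$ on $X$. We then show that it is enough to treat a single space, the graph $\Gamma*\Gamma$, for which paths are all that is needed.

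\begin{df}\label{df:Rp}
Let $\beta$ be an action of a compact group $H$ on $B$, and let $Y$ be a compact $H$-space. We say that $\beta$ has the \emph{$Y$-Rokhlin property} if there is an equivariant unital homomorphism $C(Y)\to B_\I\cap B'$. For $Y=H$ with left translation, this is the \emph{Rokhlin property} of \cite{HirWin}.
\end{df}

The terminology comes from \cite{HirPhi}, but we do not require $Y$ to be free. The next observations are standard; compare Section~2 of \cite{GarCpt}.

\begin{rem}\label{rem:basic}
(1) An equivariant unital completely positive map $C(Y)\to B_\I$ lifts to a sequence of equivariant unital completely positive maps into $B$. Indeed, take a Choi-Effros lift and average each term over $H$; the result is again a lift, by dominated convergence. In particular, the range lies in the part of $B_\I$ on which $H$ acts continuously.

It follows that $\beta$ has the $Y$-Rokhlin property if and only if, for every $\ep>0$, every finite $S\subseteq C(Y)$, and every finite subset $F$ of a fixed generating set of $B$, there is an equivariant unital completely positive map $\psi\colon C(Y)\to B_\I$ with
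\[\|\psi(ff')-\psi(f)\psi(f')\|<\ep\quad\mbox{and}\quad\|[\psi(f),b]\|<\ep\]
for $f,f'\in S$ and $b\in F$. In this case, one can choose $\psi$ with values in $B$, and $S\subseteq C(Y)$ and $F\subseteq B$ may be arbitrary compact sets.

(2) If there is an equivariant continuous map $Y\to Y'$, then the $Y$-Rokhlin property implies the $Y'$-Rokhlin property.

(3) Let $K_1\supseteq K_2\supseteq\cdots$ be closed normal subgroups of $H$ with intersection $K$. If $\beta$ has the $H/K_j$-Rokhlin property for all $j$, then it has the $H/K$-Rokhlin property. This follows from (1), using the conditional expectations $C(H/K)\to C(H/K_j)$.
\end{rem}

The following lemma is in the spirit of the sequentially split homomorphisms of \cite{BarSza}.

\begin{lma}\label{lma:transfer}
Let $H$ act on $B$ and $C$, and let $\Phi\colon B\to C_\I$ be an equivariant unital homomorphism. Suppose that $C$ is generated by its center and $C\cap\Phi(B)$. If the action on $B$ has the $Y$-Rokhlin property, then so does the action on $C$.
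\end{lma}

\begin{proof}
The center of $C$ is central in $C_\I$. Given a finite subset of $C\cap\Phi(B)$, lift it to a finite set $F\subseteq B$, and choose $\psi\colon C(Y)\to B$ as in Remark~\ref{rem:basic}(1). Then $\Phi\circ\psi$ verifies the criterion of that remark for $C$.
\end{proof}

\begin{prop}\label{prop:untwist}
Let $\alpha$ be a Rokhlin action of a compact group $G$ on $A$, let $H\subseteq G$ be a closed subgroup, and let $Y$ be a compact $H$-space. Then $\alpha|_H$ has the $Y$-Rokhlin property if and only if the action $\Lt|_H$ on $C(G,A)$ does.
\end{prop}

\begin{proof}
The automorphism of $C(G,A)$ given by $\Theta(f)(g)=\alpha_g(f(g))$ conjugates $\Lt$ to the diagonal action $\Lt\otimes\alpha$, so we may work with the latter. For one implication, apply Lemma~\ref{lma:transfer} to the inclusion of $A$ as the constant functions. For the other, apply it to the homomorphism $C(G)\otimes A\to A_\I$ provided by the Rokhlin property, which is equivariant and is the identity on $A$.
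\end{proof}

\begin{lma}\label{lma:easy}
Let $\beta$ be a Rokhlin action of a compact group $H$ on $B$, and let $L\subseteq H$ be a closed subgroup. Then $\beta|_L$ has the Rokhlin property in each of the following cases:
\begin{enumerate}
\item $L$ contains $H_0$;
\item $L$ is connected and $H_0$ is abelian.
\end{enumerate}
\end{lma}

\begin{proof}
Choose decreasing closed normal subgroups $K_j\subseteq H$ with trivial intersection, such that each $H/K_j$ is a Lie group, and set $L_j=L/(L\cap K_j)$. In case (1), the subgroup $L_j\subseteq H/K_j$ contains the identity component, and so is open. A choice of representatives for its right cosets gives an $L$-equivariant continuous map $H\to H/K_j\to L_j$. Now use parts (2) and (3) of Remark~\ref{rem:basic}. In case (2), we may assume that $H=H_0$, by case (1). The group $L_j$ is a torus, so the quotient map $L\to L_j$ extends to a homomorphism $H\to L_j$ by Pontryagin duality. We conclude in the same way.
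\end{proof}

\begin{lma}\label{lma:ext}
Let $\beta$ be an action of a compact group $H$ on $B$, and let $L\subseteq H$ be a closed subgroup. If $\beta$ has the $H/L$-Rokhlin property and $\beta|_L$ has the Rokhlin property, then $\beta$ has the Rokhlin property.
\end{lma}

\begin{proof}
Let $S\subseteq C(H)$ and $F\subseteq B$ be finite, and let $\ep>0$. For $f\in C(H)$ and $h\in H$, define $f_h\in C(L)$ by $f_h(l)=f(hl)$. Choose an $L$-equivariant map $\psi\colon C(L)\to B$ as in Remark~\ref{rem:basic}(1), for $\ep$ and the compact sets $\{f_h\colon f\in S,h\in H\}$ and $\bigcup_h\beta_h(F)$. By $L$-equivariance, the formula
\[\widetilde{\psi}(f)(hL)=\beta_h(\psi(f_h))\]
defines a unital completely positive map $C(H)\to C(H/L,B)$. It is equivariant for the diagonal action. Up to $\ep$, it is multiplicative on $S$, and $\widetilde{\psi}(S)$ commutes with $F$. Compose it with the equivariant homomorphism $C(H/L)\otimes B\to B_\I$ given by the $H/L$-Rokhlin property, and apply Remark~\ref{rem:basic}(1).
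\end{proof}

The join $X*H$ of a compact $H$-space $X$ with $H$ is the quotient of $X\times[0,1]\times H$ in which $[x,0,g]$ depends only on $g$, and $[x,1,g]$ depends only on $x$. It carries the diagonal action. The next lemma is the reason why no higher homotopies are needed in Definition~\ref{df:hd}.

\begin{lma}\label{lma:join}
Let $H$ be a compact Lie group, possibly finite. If $C(H*H,A)$ has the Rokhlin property, then so does $C(X,A)$ for every compact free $H$-space $X$.
\end{lma}

\begin{proof}
We claim that if $C(X,A)$ has the Rokhlin property, then so does $C(X*H,A)$. The assumption gives an equivariant homomorphism $\Phi\colon C(H,A)\to C(X,A)_\I$ which is the identity on $A$. Extend it $C([0,1]\times H)$-linearly to an equivariant homomorphism
\[\widetilde{\Phi}\colon C(H\times[0,1]\times H,A)\to C(X\times[0,1]\times H,A)_\I.\]
The subalgebra $C(H*H,A)$ is generated by the functions $(h,t,g)\mapsto tb(h)$ and $(h,t,g)\mapsto(1-t)b(g)$, for $b\in C(H,A)$. If $(b_m)_m$ represents $\Phi(b)$, then their images are represented by the sequence $(tb_m(x))_m$ and by the constant sequence $(1-t)b(g)$. Both consist of functions on $X*H$. So $\widetilde{\Phi}$ maps $C(H*H,A)$ into $C(X*H,A)_\I$, and it is the identity on $A$. The claim follows from Lemma~\ref{lma:transfer}.

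By induction, $C(H*\cdots*H,A)$ has the Rokhlin property for every finite join. A compact free $H$-space $X$ is a locally trivial principal bundle, by Gleason's theorem. A finite trivializing cover and a partition of unity therefore give an equivariant map from $X$ to a finite join. Apply Lemma~\ref{lma:transfer} to the induced homomorphism.
\end{proof}

\begin{prop}\label{prop:finite}
Let $\Gamma$ be a finite group, and suppose that $A$ is homotopically $|\Gamma|$-divisible. Then $C(X,A)$ has the Rokhlin property for every compact free $\Gamma$-space $X$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:perm}, the group of left translations of $\Gamma$ is admissible. Given $F$ and $\ep$, choose $p\in P_\Gamma(F,\ep)$ and paths $p^k(t)$ in this set from $p$ to $kp$, for $k\in\Gamma$. Then
\[e[h,t,g]=g\cdot p^{g^{-1}h}(t)\]
defines an equivariant continuous map $e\colon\Gamma*\Gamma\to P_\Gamma(F,\ep)$. Its entries $e_s\in C(\Gamma*\Gamma,A)$ add up to $1$ and satisfy $\Lt_g(e_s)=e_{gs}$. Up to $\ep$, they satisfy the relations for orthogonal projections and commute with $F$. They also commute with $C(\Gamma*\Gamma)$. Thus $C(\Gamma*\Gamma,A)$ has the Rokhlin property, and Lemma~\ref{lma:join} applies.
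\end{proof}

For a closed subgroup $H$ of a compact group $G$, let $\Pi(G,H)$ be the set of primes which divide the index of some open normal subgroup of $H\cap G_0$. If $H$ is finite, these are the prime divisors of $|H\cap G_0|$. We can now prove our main result.

\begin{thm}\label{thm:main}
Let $\alpha$ be a Rokhlin action of a compact group $G$ on a separable unital $C^*$-algebra $A$, and let $H\subseteq G$ be a closed subgroup. The following are equivalent:
\begin{enumerate}
\item $\alpha|_H$ has the Rokhlin property;
\item $\alpha|_{H_0}$ has the Rokhlin property, and $A$ is homotopically $\ell$-divisible for every $\ell\in\Pi(G,H)$.
\end{enumerate}
The implication from (1) to (2) holds for every action $\alpha$ of $G$.
\end{thm}

\begin{proof}
Set $N=H\cap G_0$. This is a closed normal subgroup of $H$, and $N_0=H_0$.

Assume (1). By Lemma~\ref{lma:easy}(1), both $\alpha|_{H_0}$ and $\alpha|_N$ have the Rokhlin property. Let $\ell\in\Pi(G,H)$. Choose an open normal subgroup $L\subseteq N$, and $h\in N$ whose image in $N/L$ has order $\ell$. Taking a transversal for the orbits of $h$ on $N/L$, we find projections $f_j\in C(N)$, for $j\in\Z/\ell\Z$, which add up to $1$ and satisfy $\Lt_h(f_j)=f_{j+1}$.

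Let $F\subseteq A$ be compact and let $\ep>0$. Applying a map from Remark~\ref{rem:basic}(1) to these projections gives a tuple
\[e\in P_{\Z/\ell\Z}\Big(\bigcup_{g\in G}\alpha_g(F),\ep\Big)\quad\mbox{with}\quad\alpha_h(e_j)=e_{j+1}.\]
The continuous map $g\mapsto(\alpha_g(e_j))_j$ sends $G_0$ into a single component of $P_{\Z/\ell\Z}(F,\ep)$. Since $h\in G_0$, this component is invariant under cyclic shifts. By Proposition~\ref{prop:perm}, $A$ is homotopically $\ell$-divisible. We have not used the Rokhlin property of $\alpha$.

Assume (2), and let $L\subseteq N$ be an open normal subgroup. The finite group $N/L$ acts freely on $L\backslash G$, and $A$ is homotopically $|N/L|$-divisible by Proposition~\ref{prop:perm}. By Proposition~\ref{prop:finite}, the action of $N$ on $C(L\backslash G,A)$ has the $N/L$-Rokhlin property. This passes to $C(G,A)$ by Lemma~\ref{lma:transfer}, and then to $\alpha|_N$ by Proposition~\ref{prop:untwist}. The open normal subgroups of $N$ intersect in $H_0$, so $\alpha|_N$ has the $N/H_0$-Rokhlin property by Remark~\ref{rem:basic}(3). By Lemma~\ref{lma:ext}, $\alpha|_N$ has the Rokhlin property.

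Finally, $\alpha|_{HG_0}$ has the Rokhlin property by Lemma~\ref{lma:easy}(1). The map $HG_0\to HG_0/G_0\cong H/N$ is $H$-equivariant, so $\alpha|_H$ has the $H/N$-Rokhlin property. A second application of Lemma~\ref{lma:ext} gives (1).
\end{proof}

\begin{cor}\label{cor:main}
Let $\alpha$ be a Rokhlin action of a compact group $G$ on $A$, and let $H\subseteq G$ be a closed subgroup.
\begin{enumerate}
\item Suppose that $H$ is finite, and set $n=|H\cap G_0|$. Then $\alpha|_H$ has the Rokhlin property if and only if $A$ is homotopically $n$-divisible. If $A$ absorbs $\JS$, this is equivalent to $A\cong A\otimes M_{n^\I}$.
\item Suppose that $H$ is totally disconnected or that $G_0$ is abelian. Then $\alpha|_H$ has the Rokhlin property if and only if $A$ is homotopically $\ell$-divisible for all $\ell\in\Pi(G,H)$. If $A$ absorbs $\JS$, this is equivalent to $A\cong A\otimes M_{\ell^\I}$ for all $\ell\in\Pi(G,H)$.
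\end{enumerate}
\end{cor}

\begin{proof}
The restriction to $H_0$ has the Rokhlin property, either trivially or by Lemma~\ref{lma:easy}(2). Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:perm} and Theorem~\ref{thm:Z}.
\end{proof}

The last sentence of Theorem~\ref{thm:main} yields, in the same way, a converse for arbitrary circle actions. Unlike Theorem~3.20 in \cite{GarCircle}, it does not rely on classification.

\begin{cor}\label{cor:converse}
Let $\alpha\colon\T\to\Aut(A)$ be any action, and let $n\geq 2$. If $\alpha|_{\Z_n}$ has the Rokhlin property, then $A\otimes\JS\cong A\otimes M_{n^\I}$. In particular, if $A$ also absorbs $\JS$, then it absorbs $M_{n^\I}$.
\end{cor}

We close the section by showing that $\JS$ cannot be removed from these statements.

\begin{eg}\label{eg:counter}
Let $G$ be a compact group, for instance $\T$, and let $\alpha$ be the Rokhlin action on the simple AH-algebra $A$ from Theorem~\ref{thm:Vil}. By Corollary~\ref{cor:main}, the restriction of $\alpha$ to every finite subgroup has the Rokhlin property. However, $A$ does not absorb $\JS$, so it absorbs no infinite dimensional UHF-algebra. For $G=\T$, this also shows that approximate innerness cannot be replaced by homotopy to the identity in the absorption theorems of \cite{GarSan} and \cite{Hir}.
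\end{eg}

\section{Restrictions to connected subgroups}

Theorem~\ref{thm:main} leaves us with the identity component of $H$. In this section we deal with it when $A$ absorbs $\UQ$; see Theorem~\ref{thm:Q}. We first show that a suitable space of homomorphisms $C(H)\to\UQ$ is a rational space. From this we derive two sufficient conditions for the Rokhlin property, one on the subgroup and one on the algebra. We then prove that one of the two is necessary.

\begin{df}
Let $H$ be a closed connected subgroup of a compact group $G$. For a unitary representation $\rho$ of $H$ on $\C^d$, let $E_\rho=(G\times\C^d)/H$ be the associated vector bundle over $H\backslash G$, where $h(g,\xi)=(hg,\rho(h)\xi)$. We say that $H$ is \emph{rationally trivial in $G$} if $[E_\rho]=d[1]$ in $K^0(H\backslash G)\otimes\Q$ for all $d$ and $\rho$.
\end{df}

\begin{rem}\label{rem:Borel}
Let $H$ be a compact connected Lie group. By \cite{Bor}, the ring $H^*(BH;\Q)$ is polynomial on finitely many generators of even degree, and it is the ring of Weyl invariant polynomials in the weights. It is spanned by orbit sums of powers of weights. Hence it is generated by the components of the Chern characters of finitely many representations.

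If $G$ is a Lie group, rational triviality therefore means that all rational characteristic classes of $G\to H\backslash G$ of positive degree vanish. By Borel's transgression theorem, this is the classical condition that $H^*(G_0;\Q)\to H^*(H;\Q)$ be surjective. It holds for $U(k)\subseteq U(m)$, and it fails for a maximal torus in $SU(2)$.
\end{rem}

\begin{nota}
Let $H$ be a compact connected Lie group. Give the set of unital homomorphisms $C(H)\to\UQ$ the topology of pointwise norm convergence. Let $\Y$ be the path component of the scalar valued homomorphism $\ev_1$, which we take as base point. The action $h\cdot y=y\circ\Lt_{h^{-1}}$ preserves $\Y$, and $h\cdot\ev_1=\ev_h$.

Let $\tau$ be the trace on $\UQ$, and fix an isomorphism $\theta\colon\UQ\otimes\UQ\to\UQ$. For projections $e_1,\ldots,e_n\in\UQ$ adding up to $1$, define a based map $m_{e_1,\ldots,e_n}\colon\Y^n\to\Y$ by
\[m_{e_1,\ldots,e_n}(y_1,\ldots,y_n)(f)=\theta\Big(\sum_ie_i\otimes y_i(f)\Big).\]
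\end{nota}

The proof of the next lemma is Eckmann's argument for spaces with means; see \cite{Eck}.

\begin{lma}\label{lma:means}
For $j\geq 1$, the group $\pi_j(\Y)$ is a rational vector space on which $\pi_1(\Y)$ acts trivially. If $\tau(e)=1/n$, then $m_{e,1-e}$ induces $(x,x')\mapsto\frac1nx+\frac{n-1}{n}x'$ on homotopy groups.
\end{lma}

\begin{proof}
Projections in $\UQ$ with the same trace are homotopic. So the endomorphism of $\pi_j(\Y)$ induced by $y\mapsto m_{e,1-e}(y,\ev_1)$ depends only on $s=\tau(e)$; call it $\mu_s$. We have $\mu_1=\id$, since every unital endomorphism of $\UQ$ is homotopic to the identity.

Take $e_1,\ldots,e_n$ of trace $1/n$. The homomorphism $\pi_j(\Y)^n\to\pi_j(\Y)$ induced by $m_{e_1,\ldots,e_n}$ is $\mu_{1/n}$ on each factor, and $\mu_1$ on the diagonal. In multiplicative notation,
\[x=\mu_{1/n}(x)^n=\mu_{1/n}(x^n)\quad\mbox{for all }x\in\pi_j(\Y).\]
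In particular, $\mu_{1/2}$ is surjective. In $\Y\times\Y$, the fundamental group of the first factor acts trivially on all homotopy groups of the second. Applying $m_{e_1,e_2}$, we see that $\pi_1(\Y)$ is abelian and acts trivially on every $\pi_j(\Y)$. The displayed identity now says that $\mu_{1/n}$ is inverse to multiplication by $n$. Restricting $m_{e,1-e}$ to the diagonal gives $\mu_s+\mu_{1-s}=\id$, which proves the last assertion.
\end{proof}

\begin{prop}\label{prop:rational}
Let $H$ be a compact connected Lie group, and let $X\to M$ be a principal $H$-bundle over a finite CW-complex. Suppose that its classifying map $c\colon M\to BH$ is zero on rational cohomology in positive degrees. If $A$ absorbs $\UQ$, then $C(X,A)$ has the Rokhlin property.
\end{prop}

\begin{proof}
Polynomial generators of $H^*(BH;\Q)$ define a map $BH\to\prod_iK(\Q,2d_i)$ of simply connected spaces, which is an isomorphism on rational homology. Let $T$ be a CW-approximation of its homotopy fiber. Then $T$ is connected, and $H_j(T;\Q)=0$ for $j>0$ by the Serre spectral sequence. By hypothesis, $c$ factors through $T\to BH$ up to homotopy.

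Pull back the bundle $EH\times_H\Y\to BH$ to $T$. By Lemma~\ref{lma:means}, its fiber is a connected simple space, so the obstructions to a section lie in the groups $H^{j+1}(T;\pi_j(\Y))$ for $j\geq 1$. The coefficients are constant because $H$ is connected, and they are rational vector spaces. Hence these groups vanish, and there is a section over $T$. It follows that there is a section over $M$, that is, an equivariant continuous map $s\colon X\to\Y$.

The formula $\varphi(f)(x)=s(x)(f)$ defines an equivariant unital homomorphism $\varphi\colon C(H)\to C(X)\otimes\UQ$. By (S1), the latter algebra maps unitally and equivariantly into $C(X,A)_\I\cap C(X,A)'$.
\end{proof}

The second sufficient condition needs a lemma, in which we use the pair of Fock representations from Pimsner's computation in \cite{Pim}.

\begin{lma}\label{lma:drift}
Suppose that $A\otimes\OI$ absorbs $\Ot$. For every finite set $F\subseteq A$ and every $\ep>0$, there is a continuous path of projections $p_t\in A\otimes\UQ$ such that $\|[p_t,a\otimes1]\|<\ep$ for $a\in F$, and $p_0$ and $p_1$ belong to $1\otimes\UQ$ and have traces $2/3$ and $1/3$.
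\end{lma}

\begin{proof}
We may assume that $F=F^*$. Set $\delta=\ep/16$. An approximately central copy of $\Ot$ gives a row $V\in M_{1,2}(A\otimes\OI)$ with $V^*V=1_2$, $VV^*=1$, and $\|[V,a]\|<\delta$ for $a\in F$.

Let $\pi_0$ be the representation of $\OI$ by creation operators on the full Fock space, and let $e$ be the projection onto the vacuum vector. There is a second representation with $\pi_1(1)=1-e$ and $\pi_1(s_i)=\pi_0(s_i)(1-e)$ on the canonical generators. The difference $\pi_0-\pi_1$ takes values in the compact operators $\mathcal{K}$. Set $V_j=(\id_A\otimes\pi_j)(V)$, and consider the $3\times2$ matrix
\[W=\begin{pmatrix}V_1^*V_0\\ eV_0\end{pmatrix}.\]
Then $W^*W=1_2$ and $WW^*=\diag(1-e,1-e,e)$, and $\|[W,a]\|<3\delta$ for $a\in F$. Moreover, $W-\binom{1_2}{0}$ has entries in $A\otimes\mathcal{K}$. So we can make $\|[W,P]\|$ as small as we wish by choosing a suitable projection $P\geq e$ on the Fock space, of finite rank $r$. Then $PWP$ is close to a partial isometry from $\diag(P,P)$ to $\diag(P-e,P-e,e)$. With $N=2r$, we thus obtain $U\in M_{N-1,N}(A)$ satisfying
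\[U^*U=1_N,\qquad UU^*=1_{N-1},\qquad\|[U,a]\|<4\delta\quad\mbox{for }a\in F.\]

Let $p\in\UQ$ be a projection with $1/3<\tau(p)\leq 2/3$. Choose projections $q\leq p$ and $q'\leq 1-p$ which are sums of $N$ and of $N-1$ projections of trace $1/(3N)$, respectively. The matrix $U$ gives a partial isometry $u\in A\otimes\UQ$ from $q$ to $q'$. The self-adjoint unitary $S=u+u^*+1-q-q'$ commutes with $F$ up to $8\delta$, and $SpS=p-q+q'$. By \eqref{eq:sym}, there is a path of projections, commuting with $F$ up to $16\delta$, from $p$ to a projection in $\UQ$ of trace $\tau(p)-1/(3N)$. Start with $\tau(p)=2/3$, and concatenate $N$ such paths.
\end{proof}

\begin{prop}\label{prop:O2}
Suppose that $A$ absorbs $\UQ$ and that $A\otimes\OI$ absorbs $\Ot$. Let $H$ be a compact connected Lie group. Then $C(X,A)$ has the Rokhlin property for every compact free $H$-space $X$.
\end{prop}

\begin{proof}
Given $F$ and $\ep$, let $(p_t)$ be as in Lemma~\ref{lma:drift}. By Lemma~\ref{lma:means}, the map
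\[\Psi=(m_{p_0,1-p_0},m_{p_1,1-p_1})\colon\Y^2\to\Y^2\]
acts on homotopy groups by the matrix $\frac13\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, so it is a weak homotopy equivalence. Since $H$ is a finite CW-complex, there are continuous maps $y,y'\colon H\to\Y$ such that $\Psi\circ(y,y')$ is homotopic to $h\mapsto(\ev_1,\ev_h)$. The homomorphisms
\[f\mapsto(\id_A\otimes\theta)\big(p_t\otimes y(h)(f)+(1-p_t)\otimes y'(h)(f)\big)\]
form a homotopy between the two coordinates of $\Psi\circ(y,y')$. Concatenating it with the two homotopies in $\Y$, we get unital homomorphisms $\xi_{h,t}\colon C(H)\to A\otimes\UQ$, continuous in $(h,t)\in H\times[0,1]$, such that
\[\xi_{h,0}=\ev_1,\qquad\xi_{h,1}=\ev_h,\qquad\|[\xi_{h,t}(f),a\otimes1]\|\leq 2\ep\|f\|\quad\mbox{for }a\in F.\]

Set $\Xi(f)[h,t,g]=\xi_{g^{-1}h,t}(\Lt_{g^{-1}}(f))$. This equals $f(g)$ for $t=0$ and $f(h)$ for $t=1$, and it defines an equivariant unital homomorphism
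\[\Xi\colon C(H)\to C(H*H,A)\otimes\UQ\]
satisfying the same commutator estimate. By (S1), there is an equivariant homomorphism $C(H*H,A)\otimes\UQ\to C(H*H,A)_\I$ which is the identity on the first factor. So $C(H*H,A)$ has the Rokhlin property by Remark~\ref{rem:basic}(1), and Lemma~\ref{lma:join} finishes the proof.
\end{proof}

\begin{thm}\label{thm:Q}
Let $\alpha$ be a Rokhlin action of a compact group $G$ on a separable unital $\UQ$-absorbing $C^*$-algebra $A$, and let $H\subseteq G$ be a closed subgroup. Then $\alpha|_H$ has the Rokhlin property if and only if at least one of the following holds:
\begin{enumerate}
\item $H_0$ is rationally trivial in $G$;
\item $A\otimes\OI\cong A\otimes\Ot$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{thm:Z} and~\ref{thm:main}, we may assume that $H$ is connected. By Proposition~\ref{prop:untwist}, we may replace $\alpha|_H$ by the action of $H$ on $C(G,A)$. Note that (2) says precisely that $A\otimes\OI$ absorbs $\Ot$.

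Suppose that (1) or (2) holds. Choose decreasing closed normal subgroups $K_j\subseteq G$ with trivial intersection and Lie quotients. Fix $j$, and set $L=H\cap K_j$. For $l\geq j$, the connected Lie group $H/L$ acts freely on $X_l=LK_l\backslash G$, and the quotient is the closed manifold $M_l=HK_l\backslash G$. By Lemma~\ref{lma:transfer} and Remark~\ref{rem:basic}(3), it is enough to find $l$ such that the action of $H/L$ on $C(X_l,A)$ has the Rokhlin property.

In case (2), every $l$ works, by Proposition~\ref{prop:O2}. In case (1), take finitely many representations of $H/L$ as in Remark~\ref{rem:Borel}. Since $H\backslash G=\varprojlim M_l$ and $K$-theory is continuous, the associated bundles over $M_l$ have the same classes as trivial bundles in $K^0(M_l)\otimes\Q$, once $l$ is large. For such $l$, Proposition~\ref{prop:rational} applies to $X_l\to M_l$.

Conversely, suppose that the action of $H$ on $C(G,A)$ has the Rokhlin property, and that (1) fails for a representation $\rho$ on $\C^d$. Lift a Rokhlin homomorphism to equivariant maps $\psi_m\colon C(H)\to C(G,A)$ as in Remark~\ref{rem:basic}(1). Applying $\psi_m$ to the entries of the unitary $\rho\in M_d(C(H))$, we obtain contractions $u_m\in C(G,M_d(A))$ with $u_m(hg)=\rho(h)u_m(g)$. They are asymptotically unitary and asymptotically commute with $A$.

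An isometric embedding of $E_\rho$ in a trivial bundle of rank $N$ is a continuous map $w\colon G\to M_{N,d}$ with $w^*w=1_d$ and $w(hg)\rho(h)=w(g)$. The projection $p=ww^*\in M_N(C(H\backslash G))$ represents $E_\rho$. The functions $z_m=wu_m$ are $H$-invariant, so they belong to $M_{N,d}(C(H\backslash G)\otimes A)$, and
\begin{equation}\label{eq:triv}
z_m^*z_m\to 1_d,\qquad z_mz_m^*\to p,\qquad[z_m,a]\to 0\quad\mbox{for }a\in A.
\end{equation}

Set $\D=\UQ\otimes\OI$, so that $(K_0(\D),[1])=(\Q,1)$. The class $[p]-d[1]$ is rationally nonzero and has rank zero, so $[p]$ and $[1]$ are rationally independent. Choose a group homomorphism $K^0(H\backslash G)\to\Q$ sending $[1]$ to $1$ and $[p]$ to $0$. By the UCT, it comes from an element of $KK(C(H\backslash G),\D)$. Kirchberg's existence theorem states that a $KK$-class from a separable unital nuclear algebra to a unital Kirchberg algebra, which preserves the class of the unit, is induced by a unital homomorphism (see Theorem~A in \cite{Gabe}). So there is a unital homomorphism $\sigma\colon C(H\backslash G)\to\D$ with $[\sigma(p)]=0$.

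The algebra $R=(\D\otimes A)_\I\cap(1\otimes A)'$ contains $\D$ unitally. Applying $\sigma\otimes\id_A$ to \eqref{eq:triv} gives $d[1]=[\sigma(p)]=0$ in $K_0(R)$. The unit of $M_d(R)$ is thus properly infinite and has class zero, so $M_d(R)$ contains $\Ot$ unitally (Proposition~4.2.3 in \cite{RorBook}). As $M_d(\D)\cong\D$, the same is true of $R$. Now write $\D\otimes A\cong\D^{\otimes\I}\otimes A$, and use tensor factors $\D$ which are further and further out. This gives a unital copy of $\Ot$ in $(\D\otimes A)_\I\cap(\D\otimes A)'$. By (S1), the algebra $\D\otimes A\cong A\otimes\OI$ absorbs $\Ot$.
\end{proof}

Among simple nuclear algebras, the second alternative occurs only once.

\begin{cor}
In the situation of Theorem~\ref{thm:Q}, suppose that $K_*(A)\neq 0$, or that $A$ is simple, nuclear, and not isomorphic to $\Ot$. Then $\alpha|_H$ has the Rokhlin property if and only if $H_0$ is rationally trivial in $G$.
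\end{cor}

\begin{proof}
If $A\otimes\OI\cong A\otimes\Ot$, then $K_*(A)=0$, so $A$ is not stably finite. If $A\cong A\otimes\UQ$ is also simple and nuclear, it is therefore purely infinite (Theorem~4.1.10 in \cite{RorBook}). Kirchberg's absorption theorems (Theorems~7.1.2 and~7.2.6 in \cite{RorBook}) then give $A\cong A\otimes\OI\cong A\otimes\Ot\cong\Ot$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BarSza} S.~Barlak and G.~Szab\'o, \emph{Sequentially split $*$-homomorphisms between $C^*$-algebras}, Internat. J. Math. \textbf{27} (2016).

\bibitem{Bor} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953).

\bibitem{Dad} M.~Dadarlat, \emph{Reduction to dimension three of local spectra of real rank zero $C^*$-algebras}, J. Reine Angew. Math. \textbf{460} (1995).

\bibitem{Eck} B.~Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv. \textbf{28} (1954).

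\bibitem{Gabe} J.~Gabe, \emph{Classification of $\mathcal{O}_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024). arXiv:1910.06504.

\bibitem{GarCircle} E.~Gardella, \emph{Circle actions on UHF-absorbing $C^*$-algebras}, Houston J. Math. \textbf{44} (2018). arXiv:1406.4198.

\bibitem{GarDim} E.~Gardella, \emph{Rokhlin dimension for compact group actions}, Indiana Univ. Math. J. \textbf{66} (2017). arXiv:1407.1277.

\bibitem{GarCpt} E.~Gardella, \emph{Compact group actions with the Rokhlin property}, Trans. Amer. Math. Soc. \textbf{371} (2019). arXiv:1802.01462.

\bibitem{GarLup} E.~Gardella and M.~Lupini, \emph{Applications of model theory to $C^*$-dynamics}, J. Funct. Anal. \textbf{275} (2018). arXiv:1608.05532.

\bibitem{GarSan} E.~Gardella and L.~Santiago, \emph{Equivariant $*$-homomorphisms, Rokhlin constraints and equivariant UHF-absorption}, J. Funct. Anal. \textbf{270} (2016). arXiv:1501.05560.

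\bibitem{Hir} I.~Hirshberg, \emph{Rokhlin-type properties, approximate innerness and $\mathcal{Z}$-stability}, arXiv:2003.09787.

\bibitem{HirPhi} I.~Hirshberg and N.~C.~Phillips, \emph{Rokhlin dimension: obstructions and permanence properties}, Doc. Math. \textbf{20} (2015).

\bibitem{HRW} I.~Hirshberg, M.~R{\o}rdam and W.~Winter, \emph{$C_0(X)$-algebras, stability and strongly self-absorbing $C^*$-algebras}, Math. Ann. \textbf{339} (2007).

\bibitem{HirWin} I.~Hirshberg and W.~Winter, \emph{Rokhlin actions and self-absorbing $C^*$-algebras}, Pacific J. Math. \textbf{233} (2007).

\bibitem{IzuI} M.~Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin property, I}, Duke Math. J. \textbf{122} (2004).

\bibitem{IzuII} M.~Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin property, II}, Adv. Math. \textbf{184} (2004).

\bibitem{Pim} M.~Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\mathbb{Z}$}, in Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997.

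\bibitem{RorBook} M.~R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

\bibitem{RorZ} M.~R{\o}rdam, \emph{The stable and the real rank of $\mathcal{Z}$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem{RorWin} M.~R{\o}rdam and W.~Winter, \emph{The Jiang-Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010).

\bibitem{Toms} A.~Toms, \emph{On the classification problem for nuclear $C^*$-algebras}, Ann. of Math. (2) \textbf{167} (2008).

\bibitem{TomWin} A.~Toms and W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Vil} J.~Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998).

\end{thebibliography}

\end{document}
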